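\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}

\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cI{\mathcal{I}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\bC{\mathbb{C}}
\def\bL{\mathbb{L}}
\def\bP{\mathbb{P}}
\def\sC{\mathsf{C}}

\newcommand{\ct}{\mathrm{ct}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\pr}{pr}
\newcommand{\wNL}{{\widetilde{\mathsf{NL}}}}
\newcommand{\Tor}{{\mathsf{Tor}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Torelli pullbacks of $d$-elliptic loci via Segre classes}
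\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greer and Lian proved that the Torelli pullback of the $d$-elliptic Noether-Lefschetz cycle on $\cA_g$ is the Gromov-Witten virtual class of maps from compact type curves to a varying elliptic curve. We give a short proof that requires no comparison of obstruction theories. Both classes come from embedding the same cone in the same vector bundle, and by Fulton's Segre class formula the choice of embedding does not matter.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $g,d\ge1$. Let $C$ be a genus $g$ curve of compact type, and let $f:C\to E$ be a map of degree $d$ to an elliptic curve. Pullback of line bundles gives a homomorphism $f^*:E\to J(C)$, along which the principal polarization has degree $d$. One can therefore attach a cycle class to $d$-elliptic curves in two ways: by Gromov-Witten theory, or by pulling back a cycle from the moduli space $\cA_g$ of principally polarized abelian varieties (ppavs).

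For the first, let $\cE\to\cM_{1,1}$ be the universal elliptic curve, with zero section $q$. Let $\cM^{\ct}_{g,1}(\cE,d)$ be the stack of degree $d$ stable maps from 1-pointed compact type curves $(C,p)$ of genus $g$ to the fibers of $\cE$. The condition $f(p)=q$ defines a closed substack, by the fiber square
\begin{equation*}
\xymatrix{
\cM^{\ct,q}_{g,1}(\cE,d) \ar[r] \ar[d] & \cM^{\ct}_{g,1}(\cE,d) \ar[d]^{\ev}\\
\cM_{1,1} \ar[r]^{q} & \cE,
}
\end{equation*}
and the virtual class can be pulled back to this substack by the Gysin map $q^!$. For the second, let $\wNL_{g,d}$ be the stack of degree $d$ homomorphisms from an elliptic curve to a ppav of dimension $g$, and let $\Tor_1:\cM^{\ct}_{g,1}\to\cA_g$ be the Torelli map. The purpose of this note is to give a short proof of the following two theorems of Greer and Lian \cite[Theorems 1.1 and 1.2]{gl}.

\begin{thm}\label{thm_square}
The assignment $f\mapsto f^*$ makes the square below Cartesian.
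\begin{equation*}
\xymatrix{
\cM^{\ct,q}_{g,1}(\cE,d) \ar[r] \ar[d] & \wNL_{g,d} \ar[d]\\
\cM^{\ct}_{g,1} \ar[r]^{\Tor_1} & \cA_g
}
\end{equation*}
\end{thm}

As recorded in \cite{gl}, this statement appeared earlier in notes of Pandharipande. It places the two classes in the same Chow group, and the main theorem is that they are equal.

\begin{thm}\label{thm_main}
In $A_{2g-1}(\cM^{\ct,q}_{g,1}(\cE,d))$, and hence also after pushforward to $\cM^{\ct}_{g,1}(\cE,d)$,
\begin{equation*}
\Tor_1^![\wNL_{g,d}]=q^![\cM^{\ct}_{g,1}(\cE,d)]^{\vir}.
\end{equation*}
\end{thm}

The proof in \cite{gl}, which is the only one we know of, passes through a third class, defined by a truncated obstruction theory. That obstruction theory is compared with the Gromov-Witten one by a morphism of distinguished triangles, and with the conormal bundle of $\wNL_{g,d}$ by the Abel-Jacobi map. The conormal bundle itself is computed by splitting the ppav up to isogeny and studying deformations of the isogeny.

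We avoid all of these steps by evaluating the two sides separately. Each is equal to
\begin{equation}\label{formula}
\{c(V)\cap s(\sC)\}_{2g-1},
\end{equation}
where $\sC$ is the normal cone of $\cM^{\ct,q}_{g,1}(\cE,d)\to\cM^{\ct}_{g,1}\times\cM_{1,1}$ and $V$ is the vector bundle with fibers $H^1(C,\cO_C)\otimes\Lie(E)$. The expression \eqref{formula} involves no map from $\sC$ to $V$, so there is no compatibility to check. For the same reason, the normal bundle of $\wNL_{g,d}$ is needed only up to isomorphism, and a dimension count provides it.

The ingredients are not new. Formulas of the shape \eqref{formula} are due to Fulton \cite{fulton}, and it was Siebert \cite{siebert} who used them to show that a virtual class depends only on the $K$-theory class of its obstruction theory. The product decomposition \eqref{translation} is taken from \cite{gl}, and our proof of Theorem \ref{thm_square} is the classical argument with divisorial correspondences, as in \cite[\S6]{milne}. The statement of Proposition \ref{prop_normal}, on the normal bundle, is in \cite{gl}, and Iribar L\'opez \cite[\S2.2]{il} computes normal bundles of Noether-Lefschetz loci using twisted products of moduli spaces. Closest to our proof of that proposition is the work of Garc\'ia, Greer and Iribar L\'opez \cite[\S2.2]{ggi}. They show that the period equations of \cite{gl2} are transverse on the universal cover of $\cA_g\times\cA_1$, by the same observation on symmetric matrices that we use. For applications of Theorem \ref{thm_main}, see \cite{il,ipt}.

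\subsection{Conventions}
We work over $\bC$. Chow groups have rational coefficients, and we use the intersection theory of \cite{fulton} as extended to Deligne-Mumford stacks in \cite{vistoli}. A \emph{local immersion} is a representable unramified morphism of finite type. Such a morphism $Y\to Z$ is \'etale locally a closed immersion and has a normal cone $\sC_{Y/Z}$. If $Y$ and $Z$ are smooth, then it is regular, with normal bundle $T_Z|_Y/T_Y$.

We identify $\cA_1$ with $\cM_{1,1}$ and every ppav with its dual. Let $L$ be the line bundle on $\cA_1$ with fibers $\Lie(E)$, and let $V$ be the rank $g$ bundle on $\cA_g\times\cA_1$ with fibers $\Lie(X)\otimes\Lie(E)$. Their pullbacks are denoted by the same letters. For a family $\pi:\cC\to S$ of compact type curves, we use the standard identification $\Lie(J(\cC))=R^1\pi_*\cO_{\cC}$ \cite[\S8.4, Theorem 1]{blr}.

\section{Cones and virtual classes of stable maps}

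In this section, we show that the Gromov-Witten side of Theorem \ref{thm_main} is given by \eqref{formula}.

\subsection{Cones in a vector bundle}

Let $K$ be a cone over a Deligne-Mumford stack $Y$ of finite type, with projective completion $\nu:\bP(K\oplus1)\to Y$, and put $\zeta=c_1(\cO(1))$. The Segre class
\begin{equation*}
s(K)=\nu_*\Big(\sum_{i\ge0}\zeta^i\cap[\bP(K\oplus1)]\Big)
\end{equation*}
depends only on the isomorphism class of the cone $K$, and commutes with flat pullback.

\begin{lem}[{\cite[Example 4.1.8]{fulton}}]\label{lem_segre}
Suppose that $K$ has pure dimension $n$. For any embedding of $K$ as a closed subcone of a rank $r$ vector bundle $W$ on $Y$, the intersection with the zero section is
\begin{equation*}
0_W^![K]=\{c(W)\cap s(K)\}_{n-r}.
\end{equation*}
\end{lem}

\begin{proof}
The embedding makes $\cO(-1)$ a subbundle of $\nu^*W\oplus\cO$ on $\bP(K\oplus1)$. If $Q$ is the quotient, then $0_W^![K]=\nu_*(c_r(Q)\cap[\bP(K\oplus1)])$ by \cite[Proposition 3.3]{fulton}. Substitute $c(Q)=c(\nu^*W)\sum_i\zeta^i$ and apply the projection formula.
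\end{proof}

\subsection{The virtual class of 1-pointed maps}

\begin{defn}
We abbreviate
\begin{equation*}
\cM=\cM^{\ct}_{g,1}(\cE,d),\qquad
\cM^q=\cM^{\ct,q}_{g,1}(\cE,d),\qquad
\cB=\cM^{\ct}_{g,1}\times\cM_{1,1},\qquad
\cB'=\cM^{\ct}_{g,1}\times\cE.
\end{equation*}
Write $\pi:\cC\to\cM$ for the universal curve and $f:\cC\to\cE$ for the universal map.
\end{defn}

A map to an elliptic curve contracts every rational component, so it is stable exactly when its pointed source is stable. Thus $\cM\to\cB$ is the relative scheme of all degree $d$ morphisms $C\to E$. The relative tangent spaces of $\cM^q\to\cB$ are
\begin{equation*}
H^0(C,f^*T_E(-p))\cong H^0(C,\cO_C(-p))=0,
\end{equation*}
so $\cM^q\to\cB$ is a local immersion. Its normal cone $\sC=\sC_{\cM^q/\cB}$ has pure dimension $\dim\cB=3g-1$. Translation on the target, $f\mapsto(f-f(p),f(p))$, gives an isomorphism
\begin{equation}\label{translation}
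\cM\cong\cM^q\times_{\cM_{1,1}}\cE=\cM^q\times_{\cB}\cB'.
\end{equation}
Let $\pr:\cM\to\cM^q$ be the first projection, which is smooth of relative dimension 1.

The class $[\cM]^{\vir}$ is defined by the usual relative perfect obstruction theory
\begin{equation*}
(R\pi_*f^*T_{\cE/\cM_{1,1}})^\vee\to\bL_{\cM/\cB}
\end{equation*}
of \cite{behrend}. We will not need to know what this arrow is. We use only the following two parts of the general construction in \cite[\S\S3, 5, 7]{bf}, where $\mathfrak{C}_{\cM/\cB}$ denotes the intrinsic normal cone.
\begin{enumerate}[(i)]
\item Suppose that $\cM\to P\to\cB$ is a factorization into a local immersion, with local ideal $\cI$, and a smooth morphism. Then $\mathfrak{C}_{\cM/\cB}=[\sC_{\cM/P}/T_{P/\cB}|_{\cM}]$, where the action is induced by the differential $\cI/\cI^2\to\Omega_{P/\cB}|_{\cM}$.
\item Suppose that $R\pi_*f^*T_{\cE/\cM_{1,1}}$ is isomorphic in the derived category to a complex of vector bundles $[F_0\to F_1]$ in degrees $0,1$. Then the obstruction theory identifies $\mathfrak{C}_{\cM/\cB}$ with $[K/F_0]\subset[F_1/F_0]$ for a closed subcone $K\subset F_1$, and $[\cM]^{\vir}=0_{F_1}^![K]$.
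\end{enumerate}

\begin{prop}\label{prop_vir}
We have $[\cM]^{\vir}=\pr^*\{c(V)\cap s(\sC)\}_{2g-1}$.
\end{prop}

\begin{proof}
Apply (i) with $P=\cB'$, for which $T_{\cB'/\cB}=L$. By \eqref{translation}, the map $\cM\to\cB'$ is a flat base change of $\cM^q\to\cB$, so it is a local immersion with normal cone $\pr^*\sC$. Its ideal is generated by functions pulled back from $\cB$, so the differential in (i) vanishes. Hence
\begin{equation*}
\mathfrak{C}_{\cM/\cB}\cong[\pr^*\sC/L],\qquad\text{with $L$ acting trivially.}
\end{equation*}

Next, $R\pi_*f^*T_{\cE/\cM_{1,1}}=R\pi_*\cO_{\cC}\otimes L$. Restriction to the marked point splits the map $\cO_{\cM}=\pi_*\cO_{\cC}\to R\pi_*\cO_{\cC}$, so $R\pi_*\cO_{\cC}\cong\cO_{\cM}\oplus R^1\pi_*\cO_{\cC}[-1]$. We may therefore apply (ii) to the complex $[L\xrightarrow{0}V]$. This gives a closed subcone $K\subset V$ such that $[\cM]^{\vir}=0_V^![K]$ and
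\begin{equation*}
\mathfrak{C}_{\cM/\cB}\cong[K/L],\qquad\text{with $L$ acting trivially.}
\end{equation*}

A cone, together with its scaling action, can be recovered from its stack quotient by a trivial action: it is the sheaf of isomorphism classes of objects of the quotient, on the site of schemes over $\cM$. Therefore $K\cong\pr^*\sC$ as cones over $\cM$. These cones have pure dimension $3g$, and Lemma \ref{lem_segre} gives
\begin{equation*}
[\cM]^{\vir}=\{c(V)\cap s(\pr^*\sC)\}_{2g}=\pr^*\{c(V)\cap s(\sC)\}_{2g-1}.\qedhere
\end{equation*}
\end{proof}

\begin{cor}\label{cor_vir}
We have $q^![\cM]^{\vir}=\{c(V)\cap s(\sC)\}_{2g-1}$.
\end{cor}

\begin{proof}
By \eqref{translation}, the map $\pr$ is a base change of the smooth map $\cE\to\cM_{1,1}$, of which $q$ is a section. Thus $q^!\circ\pr^*=\id$ by \cite[Proposition 6.5(b)]{fulton}.
\end{proof}

\section{Maps from elliptic curves to abelian varieties}

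\begin{defn}
A homomorphism $u:E\to X$ from an elliptic curve to a ppav $(X,\Theta)$ has \emph{degree $d$} if $u^\vee\circ u$ is multiplication by $d$, or equivalently if $\deg u^*\Theta=d$. Let $\wNL_{g,d}$ be the stack of such homomorphisms with $\dim X=g$. Put $\cA=\cA_g\times\cA_1$, and let $j:\wNL_{g,d}\to\cA$ be the forgetful map.
\end{defn}

The same stack is described in \cite{gl} in terms of the dual maps $u^\vee:X\to E$. By rigidity \cite[\S6.1]{git}, a morphism of abelian schemes preserving zero sections is a homomorphism, and the degree condition may be checked on geometric fibers. Thus $j$ is the open and closed part of the relative scheme of pointed morphisms $E\to X$ on which $\deg u^*\Theta=d$. In particular, it is representable and of finite type.

\subsection{The normal bundle}

We use two standard facts from deformation theory.
\begin{enumerate}[(a)]
\item (Mori's estimate; see \cite{mori} and \cite[Theorem II.1.7]{kollar}.) Let $S$ be a smooth variety. Let $D\to S$ be a family of smooth projective curves with a section $q$, and let $Y\to S$ be a smooth projective morphism with a section. Let $H\to S$ be the scheme of morphisms $u:D_s\to Y_s$ preserving the sections. Then the relative tangent space of $H\to S$ at $u$ is $H^0(D_s,u^*T_{Y_s}(-q))$, and
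\begin{equation*}
\dim_uH\ge\dim S+\chi(D_s,u^*T_{Y_s}(-q)).
\end{equation*}
\item (See \cite[III.9 and IV.5.7]{fc}.) The Kodaira-Spencer map identifies the tangent space to $\cA_g$ at $X$ with the space of symmetric tensors in
\begin{equation*}
H^1(X,T_X)=\Lie(X)\otimes H^1(X,\cO_X)\cong\Lie(X)\otimes\Lie(X),
\end{equation*}
where the last isomorphism is given by the polarization.
\end{enumerate}

\begin{prop}\label{prop_normal}
The stack $\wNL_{g,d}$ is smooth, and $j$ is a local immersion of codimension $g$ whose normal bundle is isomorphic to $V$.
\end{prop}

\begin{proof}
Let $u:E\to X$ be a point of $\wNL_{g,d}$. The bundle $u^*T_X(-q)\cong\cO_E(-q)^{\oplus g}$ has no non-zero sections and has Euler characteristic $-g$. By (a), applied on an \'etale chart of $\cA$, the map $j$ is unramified and $\dim_u\wNL_{g,d}\ge\dim\cA-g$.

View a tangent vector to $\cA$ at $(X,E)$ as a pair $(\xi,\eta)\in H^1(X,T_X)\oplus H^1(E,T_E)$, and set
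\begin{equation*}
\delta_u(\xi,\eta)=u^*\xi-u_*\eta\ \in\ H^1(E,u^*T_X)=\Lie(X)\otimes H^1(E,\cO_E)=V|_u,
\end{equation*}
where $u_*:T_E\to u^*T_X$ is the derivative. All of these cohomology groups form vector bundles compatibly with base change. The same formula for the universal homomorphism therefore defines a map of vector bundles $\delta:j^*T_{\cA}\to V$ with fibers $\delta_u$.

The kernel of $\delta_u$ contains $T_u\wNL_{g,d}$. Indeed, suppose that $u$ extends to the first-order deformations given by $\xi$ and $\eta$. In local trivializations of these deformations, the extension differs from $u$ by local sections of $u^*T_X$, and the \v{C}ech coboundary of these sections represents $\pm(u^*\xi-u_*\eta)$.

Moreover, $\delta_u$ is surjective. The map $u^*:H^1(X,\cO_X)\to H^1(E,\cO_E)$ is the derivative of $u^\vee$ at the origin, so it is non-zero because $u^\vee\circ u=[d]$ and $d\ge1$. Choose bases in which it is the first coordinate. By (b), $\xi$ ranges over all symmetric $g\times g$ matrices, and $\delta_u(\xi,0)$ is the first column of $\xi$, which is arbitrary.

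Combining these statements, we obtain
\begin{equation*}
\dim\cA-g\ \le\ \dim_u\wNL_{g,d}\ \le\ \dim T_u\wNL_{g,d}\ \le\ \dim\ker\delta_u\ =\ \dim\cA-g.
\end{equation*}
Equality holds throughout, at every $u$. Hence $\wNL_{g,d}$ is smooth of dimension $\dim\cA-g$ with tangent bundle $\ker\delta$, and $\delta$ induces an isomorphism from the normal bundle of $j$ to $V$.
\end{proof}

\subsection{Pullback by the Torelli map}

\begin{proof}[Proof of Theorem \ref{thm_square}]
Let $S$ be a scheme of finite type with a map to $\cB$, corresponding to families $(C,p)$ and $(E,q)$ over $S$. We must show that $f\mapsto f^*$ is a bijection from pointed $S$-morphisms $C\to E$ of degree $d$ to homomorphisms $E\to J(C)$ of degree $d$.

For an $S$-scheme $T$, the $T$-points of $J(C)$ are the isomorphism classes of line bundles on $C\times_ST$ that are trivial along $p\times T$ and have degree zero on every component of every geometric fiber over $T$ \cite[\S\S8.1, 9.2, 9.4]{blr}. The same description applies to $E=J(E)$. Consequently, pointed morphisms $C\to E$ and pointed morphisms $E\to J(C)$ are both in bijection with
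\begin{equation*}
\{\text{line bundles on $C\times_SE$ that are trivial along $p\times E$ and along $C\times q$}\}/\cong.
\end{equation*}
Here the degree zero conditions are automatic, because the geometric fibers of $C$ and $E$ are connected. A morphism $f$ corresponds to $(f\times\id)^*\cP$, where $\cP$ is the normalized Poincar\'e bundle on $E\times_SE$. Since $\cP$ is symmetric, the resulting pointed morphism $E\to J(C)$ is $f^*$.

It remains to compare degrees, which we may do on a geometric fiber. There, $J(C)$ is the product, as a ppav, of the Jacobians of the components $C_i$ of $C$. Writing $f_i=f|_{C_i}$, we find
\begin{equation*}
(f^*)^\vee\circ f^*=\sum_i(f_i)_*f_i^*=\sum_i[\deg f_i]=[\deg f].\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Put $t=\Tor_1\times\id:\cB\to\cA$. By Theorem \ref{thm_square}, we have a fiber square
\begin{equation*}
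\xymatrix{
\cM^q \ar[r] \ar[d] & \wNL_{g,d} \ar[d]^{j}\\
\cB \ar[r]^{t} & \cA.
}
\end{equation*}
The stacks $\cA$, $\cB$ and $\wNL_{g,d}$ are smooth, the last by Proposition \ref{prop_normal}, so $t$ and $j$ have refined Gysin maps. Such maps are unchanged by flat base change and commute with one another \cite[Theorems 6.2(c) and 6.4, Proposition 6.6]{fulton}. Therefore
\begin{equation*}
\Tor_1^![\wNL_{g,d}]=t^![\wNL_{g,d}]=t^!j^![\cA]=j^!t^![\cA]=j^![\cB].
\end{equation*}
By definition, $j^![\cB]$ is obtained by embedding $\sC=\sC_{\cM^q/\cB}$ in the pullback of the normal bundle of $j$ and intersecting with the zero section. That bundle is isomorphic to $V$ by Proposition \ref{prop_normal}. Lemma \ref{lem_segre} and Corollary \ref{cor_vir} now give
\begin{equation*}
\Tor_1^![\wNL_{g,d}]=\{c(V)\cap s(\sC)\}_{2g-1}=q^![\cM]^{\vir}.\qedhere
\end{equation*}
\end{proof}

\begin{rem}
The proof of Corollary \ref{cor_vir} does not use the compact type hypothesis, once $V$ is read as $R^1\pi_*\cO_{\cC}\otimes L$. Formula \eqref{formula} therefore computes the Gromov-Witten class over all of $\overline{\cM}_{g,1}\times\cM_{1,1}$.
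\end{rem}

\end{document}
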